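\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}

\title{Jump Stability as Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bullinger and Suksompong proved that the existence of a jump stable assignment
in a topological distance game is \NP-complete to decide, even for topology
graphs of linear size with a constant number of components.
We give a short proof of this theorem.
If the topology graph is complete tripartite with enough room and nobody has
more than two friends, then jump stability simply means that the friendship
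graph is properly $3$-colored.
Hardness follows for a connected topology graph, binary utilities, and every
distance factor function.
The same viewpoint yields short proofs of their two hardness theorems on the
jump dynamics.
\end{abstract}

\section{Introduction}

You walk into a seminar room in which three long desks form a triangle.
Talking to someone at another desk is easy, since you face each other, but
talking along your own desk is awkward.
There are two people you hope to talk to, and there are plenty of free chairs.
Wherever these two sit, some desk is used by neither of them, so you will keep
moving until you face both.
If everybody thinks like you, will the room ever come to rest?

This is a \emph{topological distance game (TDG)} in the sense of \citet{BS}.
In such a game, agents occupy nodes of a graph and care more about those who are
nearby than about those who are far away.
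An outcome is \emph{jump stable} if nobody gains by moving to a free node.
The main complexity theorem of Bullinger and Suksompong (Theorem~4.7 in the full
version of their paper) reads as follows.
With the reciprocal distance factor function, existence of a jump stable
assignment is \NP-complete, and it remains so on topology graphs that have a
constant number of components and $\Theta(n)$ nodes, where $n$ is the number of
agents.

Their proof takes several pages.
It pads an instance of \textsc{Exact $3$-Cover} to meet certain size
inequalities, builds four components of tailored sizes, and uses negative
fractional utilities.
A series of counting arguments and utility estimates then determines where each
kind of agent can be.
We show that the seminar room already captures the full hardness of the problem.

\subsection{Our Results}

In Section~\ref{sec:warmup}, we observe that on the complete tripartite graph
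$K_{n,n,n}$, agents with at most two friends are stable exactly when they form a
proper $3$-coloring of the friendship graph.
In Section~\ref{sec:existence}, we deduce the theorem of Bullinger and
Suksompong from this observation and the \NP-hardness of \textsc{$3$-Coloring}.
The proof needs no padding, and the only inequality about distance factors that
it uses is $f(1)>f(2)$.
It also gives more than the original statement: the topology graph is connected,
utilities are binary, each agent has at most two friends, and hardness holds for
every distance factor function.

In Section~\ref{sec:dynamics}, which is not needed for the main result, we
reprove their Theorems~5.3 and~5.4 on the possible and necessary convergence of
the jump dynamics.
Again, our topology graphs are connected.

\subsection{Related Work}

Besides \citet{BS}, the closest work is that of \citet{KPR} on
\emph{anti-coordination games}.
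There, each vertex of a directed graph picks one of $k$ colors so as to match as
few out-neighbors as possible.
A TDG with binary utilities on a complete $k$-partite graph with parts of
size~$n$ is such a game in disguise.
Kun et al.\ prove that existence of an equilibrium is \NP-complete for each
$k\ge2$, so this correspondence and their theorem give another route to
hardness for TDGs.
That route is longer than ours and does not bound the number of friends.
It starts from the balanced unfriendly partition problem, whose hardness is a
separate theorem, and for $k\ge3$ it adds a second reduction that disables all
but two colors.
We use none of their results, but two of their devices have counterparts here.
They reduce from graph coloring with one gadget per edge to study \emph{strict}
equilibria in undirected graphs, and they exploit that a directed triangle has
no stable $2$-coloring.

Our ingredients from graph coloring are classical.
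That two neighbors cannot block three colors is the principle behind greedy
coloring.
Copying a color across two triangles with a common edge is a standard way of
lowering degrees in coloring instances; see, e.g., \citet{GJS}.

Finally, several papers treat neighboring questions.
\citet{DEKS} study individual rationality in TDGs, and one of their reductions
is built around a complete bipartite graph.
\citet{DEGKS} consider jump stability when agents have ideal distances from one
another.
For additively separable hedonic games, which correspond to topology graphs made
of cliques, hardness is known for Nash stability \citep{SD}, also under bounds
on coalition sizes \citep{BDEG}, and for the convergence of dynamics \citep{ZB}.

\section{Preliminaries}

We follow the model of \citet{BS}.
A TDG has a set $N$ of $n$ agents and an undirected \emph{topology graph}
$G=(V,E)$ with $|V|>n$.
Agent~$i$ has a rational \emph{utility} $u_i(j)$ for each other agent~$j$.
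Utilities are \emph{binary} if they all lie in $\{0,1\}$.
If $u_i(j)>0$, then $j$ is a \emph{friend} of~$i$, and these ordered pairs
$(i,j)$ are the arcs of the \emph{friendship graph}.
Friendship need not be mutual.

A \emph{distance factor function} is a strictly decreasing map
$f\colon\mathbb Z_{\ge1}\to\mathbb R_{>0}$, extended by $f(\infty)=0$; the
\emph{reciprocal} one is $f(k)=1/k$.
An \emph{assignment} is an injection $\lambda\colon N\to V$, and it gives
agent~$i$ the utility
\[
u_i(\lambda)=\sum_{j\ne i} f\bigl(d_G(\lambda(i),\lambda(j))\bigr)\,u_i(j),
\]
where $d_G$ is the distance in~$G$.
In a \emph{jump}, one agent moves to an empty node while all others stay.
The jump is \emph{beneficial} if it strictly increases her utility, and an
assignment that admits no beneficial jump is \emph{jump stable}.

The graph $K_{n,n,n}$ has three \emph{parts} of $n$ nodes each, and two nodes are
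adjacent exactly when they lie in different parts.
The graph $K_{n,n}$ is defined likewise with two parts.
In both graphs, distinct nodes of the same part are at distance~$2$.
Since there are only $n$ agents, they can be distributed among the parts in any
way we like, and an agent always finds an empty node in each part other than her
own.

\section{Warm-Up: Three Parts and Two Friends}
\label{sec:warmup}

We first make the reasoning from the seminar room precise.

\begin{lemma}\label{lem:coloring}
Let $G=K_{n,n,n}$, let utilities be binary, and let each agent have at most two
friends.
For any distance factor function, an assignment is jump stable if and only if no
agent shares a part with a friend of hers.
\end{lemma}

\begin{proof}
An agent receives $f(1)$ from each friend outside her part, and the smaller
amount $f(2)$ from each friend inside it.
If she has no friend in her part, her utility is therefore as large as possible.
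Otherwise, since she has at most two friends, one of the other two parts
contains none of them.
That part has an empty node, and jumping there is beneficial.
\end{proof}

\section{Existence of Jump Stable Assignments}
\label{sec:existence}

We now come to the main result.
Since $K_{n,n,n}$ has one component and $3n$ nodes, it contains Theorem~4.7 of
\citet{BS}.

\begin{theorem}\label{thm:main}
For any distance factor function, it is \NP-hard to decide whether a TDG has a
jump stable assignment, even if $G=K_{n,n,n}$, utilities are binary, and each
agent has at most two friends.
For the reciprocal distance factor function, the problem is \NP-complete.
\end{theorem}

We reduce from \textsc{$3$-Coloring}, which is \NP-complete \citep{GJS}.
It asks whether the vertices of a given graph can be colored with three colors
so that adjacent vertices receive different colors.
In view of Lemma~\ref{lem:coloring}, we only have to express each edge without
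giving anyone more than two friends.
Figure~\ref{fig:gadget} shows how.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  agent/.style={circle,draw,inner sep=0pt,minimum size=8mm}]
  \node[agent] (x)  at (0,0)    {$x$};
  \node[agent] (e1) at (1.8,1)  {$e_1$};
  \node[agent] (e2) at (1.8,-1) {$e_2$};
  \node[agent] (e3) at (3.6,0)  {$e_3$};
  \node[agent] (y)  at (5.6,0)  {$y$};
  \draw[->] (e1) -- (e2);
  \draw[->] (e2) -- (e3);
  \draw[->] (e3) -- (e1);
  \draw[->] (e1) -- (x);
  \draw[->] (e2) -- (x);
  \draw[->] (e3) -- (y);
\end{tikzpicture}
\caption{The friendships created for an edge $e=\{x,y\}$.}
\label{fig:gadget}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the reciprocal function, the problem is in \NP: given an assignment, we can
compute all distances and test each of the at most $n|V|$ jumps with exact
rational arithmetic in polynomial time.

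For hardness, let $H$ be a graph.
Each vertex of $H$ becomes an agent without friends.
For each edge $e=\{x,y\}$ of $H$, with its endpoints named in either order, we
add three agents $e_1,e_2,e_3$:
\begin{itemize}
\item the friends of $e_1$ are $e_2$ and $x$;
\item the friends of $e_2$ are $e_3$ and $x$;
\item the friends of $e_3$ are $e_1$ and $y$.
\end{itemize}
Utilities are $1$ for friends and $0$ otherwise, and $G=K_{n,n,n}$, where $n$ is
the number of agents.
This TDG can be built in polynomial time, and Lemma~\ref{lem:coloring} applies
to it.

Suppose that $H$ has a proper $3$-coloring, and identify the colors with the
parts of~$G$.
Place each vertex of $H$ in the part given by its color.
For each edge $e=\{x,y\}$, place $e_3$ in the part of $x$, and place $e_1$ and
$e_2$ in the two other parts, one in each.
Since $x$ and $y$ are in different parts, nobody shares a part with a friend.
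Hence, the assignment is jump stable.

Conversely, take a jump stable assignment and an edge $e=\{x,y\}$.
By Lemma~\ref{lem:coloring}, the agents $e_1,e_2,e_3$ are in three different
parts, and $x$ is with neither $e_1$ nor $e_2$.
So $x$ is in the part of~$e_3$, whereas $y$, being a friend of $e_3$, is not.
Thus, the parts define a proper $3$-coloring of~$H$.
\end{proof}

Even the gadget can be dropped if one is willing to cite that
\textsc{$3$-Coloring} is \NP-complete on $4$-regular graphs \citep{Dailey}.
Orienting each component of such a graph along an Euler tour gives every vertex
out-degree~$2$.
With this orientation as the friendship graph, Lemma~\ref{lem:coloring} is the
entire reduction.

\section{Dynamics}
\label{sec:dynamics}

Given an initial assignment, the jump dynamics \emph{possibly converges} if some
sequence of beneficial jumps ends in a jump stable assignment.
It \emph{necessarily converges} if there is no infinite sequence of beneficial
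jumps.
\citet{BS} showed that these properties are \NP-hard and \coNP-hard to decide,
respectively, for any distance factor function and non-negative utilities.
Both results have short proofs on complete multipartite graphs.
In each case, we let an agent choose her part by giving her a mutual friend.

\begin{theorem}\label{thm:possible}
For any distance factor function, possible convergence of the jump dynamics is
\NP-hard to decide, even if $G=K_{n,n,n}$, utilities are binary, and each agent
has at most two friends.
\end{theorem}

\begin{proof}
Given a graph $H$, take the agents from the proof of Theorem~\ref{thm:main}.
For each vertex~$x$ of $H$, add an agent $x'$ and let $u_x(x')=u_{x'}(x)=1$.
Let $G=K_{n,n,n}$ for the new number $n$ of agents, and start with everybody in
part~$1$.
If the dynamics reaches a jump stable assignment, then $H$ is $3$-colorable by
the same argument as before.

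Now suppose that $H$ has a proper coloring with colors $1,2,3$.
Extend it to the agents $e_1,e_2,e_3$ as before, and color each $x'$ so that
exactly one of $x,x'$ has color~$1$.
Then no agent has the color of a friend.
The directed cycles $(x,x')$ and $(e_1,e_2,e_3)$ of the friendship graph
partition the agents, and each of them has exactly one agent of color~$1$.
We treat these cycles one at a time.
The agent of color~$1$ stays.
Starting from her successor and following the cycle, each of the others jumps to
the part given by her color.
Such a jump is beneficial: the jumping agent leaves a friend, namely her
successor, in part~$1$, and she enters a part that holds only agents of her own
color, hence no friend.
The final assignment is jump stable by Lemma~\ref{lem:coloring}.
\end{proof}

For necessary convergence, two parts suffice.
We reduce from \textsc{Set Splitting}: given subsets $T_1,\dots,T_m$ of a
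set~$X$, can $X$ be divided into two classes so that every $T_j$ is
\emph{split}, i.e., meets both classes?
This problem is \NP-complete even if each $T_j$ has two or three elements
\citep{Lovasz}.
The idea is that agents on an odd friendship cycle chase each other forever,
unless an unsplit set pins one of them down.

\begin{theorem}\label{thm:necessary}
For any distance factor function, necessary convergence of the jump dynamics is
\coNP-hard to decide, even if $G=K_{n,n}$ and all utilities lie in $\{0,1,2\}$.
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Set Splitting} with sets of size two or three.
By repeating a set, we may assume that $m$ is odd and at least~$3$.
For each $x\in X$, create agents $x$ and $x'$ with $u_x(x')=u_{x'}(x)=1$.
Create further agents $t_1,\dots,t_m$, with indices read modulo~$m$, and let
$u_{t_j}(t_{j+1})=2$ and $u_{t_j}(x)=1$ for $x\in T_j$.
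All other utilities are~$0$.
Let $G=K_{n,n}$, and start with everybody in part~$1$.

A jump within a part changes no utility.
A jump to the other part exchanges the factors $f(1)$ and $f(2)$.
Hence, agent~$i$ has a beneficial jump exactly when the agents in her own part
account for more than half of $\sum_{k\ne i}u_i(k)$.
For $t_j$, this sum is $4$ or~$5$, so they must account for at least~$3$.
This has three consequences.
\begin{enumerate}
\item[(a)] Agents $x$ and $x'$ have a beneficial jump exactly when they share a
part.
\item[(b)] If $T_j$ meets both parts, then $t_j$ has a beneficial jump exactly
when she shares a part with $t_{j+1}$.
\item[(c)] If $T_j$ lies in one part and $t_j$ is in the other, then $t_j$ has no
beneficial jump.
\end{enumerate}

Suppose that a division $X=X_1\cup X_2$ splits every $T_j$.
Let the agents in $X_2$ jump to part~$2$, which is beneficial by~(a).
From then on, we move only the agents $t_j$.
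As $m$ is odd, some $t_j$ always shares a part with $t_{j+1}$.
By~(b), beneficial jumps can therefore go on forever.

Conversely, consider an infinite sequence of beneficial jumps.
By~(a), each pair $x,x'$ makes at most one jump in total, so the positions of
these agents are eventually fixed.
Assume for contradiction that some $T_j$ then lies in one part.
By~(c), $t_j$ jumps only finitely often.
Once all of her friends have stopped, an agent can jump at most once more.
Hence, $t_{j-1}$ also jumps only finitely often, then so does $t_{j-2}$, and so
on around the cycle.
The sequence is thus finite, a contradiction.
So the final positions of the agents in $X$ split every $T_j$.

We conclude that the dynamics necessarily converges if and only if we started
from a No-instance.
\end{proof}

\section{Discussion}

We have obtained the three \NP- and \coNP-hardness theorems that \citet{BS}
prove for jump stability by treating the parts of a complete multipartite graph
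as colors.
Because no part runs out of room, we never have to control which nodes are
empty, and this is what keeps the proofs short.

On $K_{n,n,n}$, the bound of two friends in Theorem~\ref{thm:main} cannot be
lowered.
With at most one friend per agent, each component of the undirected graph
underlying the friendship graph has at most one cycle.
This graph is therefore $3$-colorable, and Lemma~\ref{lem:coloring} yields a
jump stable assignment.
Our argument does rely on a dense topology graph.
It would be interesting to find equally simple reductions for sparse ones, such
as trees or grids.

\end{document}
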